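\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremN}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}

\title[Involutions with Enriques quotient]{Involutions with Enriques quotient on surfaces with $p_g=q=0$, $K^2=7$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Shin determined the fixed locus of an involution on a minimal surface of general type with $p_g=q=0$ and $K^2=7$ when the quotient is birational to an Enriques surface. We give a short proof of their theorem which needs no list of candidate branch divisors.
\end{abstract}

\maketitle

\section{Introduction}

Many of the known surfaces of general type with $p_g=0$ are double covers (see the survey \cite{BCP}), so it is natural to ask which involutions these surfaces admit. This question was studied for $K^2=1$ in \cite{KL,CCM}, for $K^2=2$ in \cite{CMP}, and for $K^2=8,9$ in \cite{DMP}. For $K^2=7$, the main theorem of Lee and Shin \cite{LS} is the following.

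\begin{theoremN}
Let $\sigma$ be an involution of a minimal surface $S$ of general type with $p_g(S)=q(S)=0$ and $K_S^2=7$, such that $S/\sigma$ is birational to an Enriques surface. Then $\sigma$ has exactly nine isolated fixed points. Its fixed divisor is either a curve of genus $3$ or the disjoint union of a curve of genus $3$ and a curve of genus $1$. Moreover, $\Pic(S)$ contains an element of order $2$.
\end{theoremN}

The proof in \cite{LS} begins with a classification of all quotients. It uses a theorem of Xiao on the bicanonical map, bounds on the number of nodal curves, and Miyaoka's inequality, and it leaves ten candidates for the branch divisor. Eight of them are then discarded in six separate cases, by means of the classification of Enriques surfaces with eight nodes \cite{MP} and a study of the singular fibres of several elliptic pencils. Related lists and examples are due to Rito \cite{R1,R2}. The later papers \cite{CSZ,CS,CCSZ} sharpen other parts of the classification and rely on \cite{LS} for the Enriques case. We know of no second proof.

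We prove the theorem in its precise form (Theorem \ref{thm:main}), which includes the self-intersection numbers of the branch curves. Besides textbook surface theory, we use only Nikulin's theorem that a K3 surface with sixteen disjoint nodal curves is a Kummer surface. A count of nodal curves gives the nine fixed points and shows that the branch curve on the Enriques surface has a triple point. If that curve is reducible, some component passes simply through the triple point. The whole classification then follows from one statement, Lemma \ref{lem:key}: such a component is elliptic, and the remaining components are not all elliptic.

Several ingredients come from earlier work. From \cite{LS} we take the passage to an Enriques surface with eight nodal curves, the idea of lifting rational and elliptic curves to an abelian surface, and the argument for torsion, which is attributed there to Mendes Lopes. The numerical formulas for the double cover are those of \cite{CCM}. The remark that a nodal curve is either contracted or remains nodal on the Enriques surface appears in \cite{R1}. Lemma \ref{lem:eight}(iii) is due to Mendes Lopes and Pardini \cite[Section 4]{MP}; we include a proof. The two points found in Lemma \ref{lem:key} are the classical base points of a linear system of degree one on a half-fibre \cite[Chapter IV]{CD}. Our contribution is the count in Theorem \ref{thm:k} and the use of Lemma \ref{lem:key} in place of the case analysis.

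Section 2 sets up the notation. Section 3 determines the number of fixed points and the map to the minimal model, and Section 4 determines the branch divisor. Section 5, which is not part of the proof, recalls that both cases occur and shows that our use of divisibility by two cannot be avoided.

\section{Notation and Conventions}

The ground field is $\mathbb C$. Curves are reduced and projective, but may be reducible. We write $\equiv$ for linear and $\sim$ for numerical equivalence. A divisor is \emph{even} if its class is divisible by $2$ in the Picard group. A \emph{nodal curve} is a smooth rational curve of self-intersection $-2$. As in \cite{LS}, the symbol $\substack{\Gamma\\(g,s)}$ stands for a smooth irreducible curve $\Gamma$ of genus $g(\Gamma)=g$ with $\Gamma^2=s$.

An Enriques surface $Y$ has $2K_Y\equiv0$, $\chi(\mathcal O_Y)=1$ and $b_2(Y)=10$, and it is the quotient of a K3 surface by a free involution. By adjunction, an irreducible curve on $Y$ is either nodal or nef.

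In Sections 3 and 4, $S$ and $\sigma$ are as in the Theorem. The fixed locus of $\sigma$ consists of a smooth curve $R$, a priori possibly empty, and $k$ isolated points. Blowing up these points and taking quotients, we obtain
\[
\xymatrix{
V \ar[r]^{\epsilon} \ar[d]_{\tilde\pi} & S \ar[d]^{\pi}\\
W \ar[r]^{\eta} & S/\sigma .}
\]
The surface $W$ is smooth, and $\eta$ contracts disjoint nodal curves $N_1,\dots,N_k$. The double cover $\tilde\pi$ is branched along these curves and along a smooth curve $B_0\cong R$ disjoint from them. Thus, for some divisor $L$ on $W$,
\begin{equation}\label{eq:cover}
\begin{gathered}
2L\equiv B_0+N_1+\dots+N_k,\qquad K_V\equiv\tilde\pi^*(K_W+L),\\
\chi(\mathcal O_V)=2\chi(\mathcal O_W)+\tfrac12L(K_W+L);
\end{gathered}
\end{equation}
see \cite[V.22]{BHPV}. Finally, $\varphi\colon W\to W'$ is the birational morphism onto the minimal model, which is an Enriques surface.

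\section{Fixed points and the minimal model of the quotient surface}

We first state the two classical results that we need.

\begin{prop}[Theorem 1 in \cite{Nik}]\label{prop:nik}
Let $X$ be a projective K3 surface with sixteen disjoint nodal curves. Then there is an abelian surface $T$ such that $X$ is the minimal resolution of $T/\{\pm1\}$ and the sixteen curves are its exceptional curves.
\end{prop}

\begin{prop}[Sections V.7, VIII.16 and VIII.17 in \cite{BHPV}; see also \cite{CD}]\label{prop:pencil}
Let $P$ be a nef effective divisor on an Enriques surface such that $P^2=0$ and the numerical class of $P$ is primitive. Then $|2P|$ is an elliptic pencil without base points, and it has exactly two multiple fibres $2F_1$ and $2F_2$. Each $F_j$ is of Kodaira type $I_b$ for some $b\ge0$, so it is reduced and connected with trivial dualizing sheaf.
\end{prop}

\begin{lemma}\label{lem:eight}
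Let $M_1,\dots,M_8$ be disjoint nodal curves on an Enriques surface $Y$, and let $C\subset Y$ be any curve disjoint from them. Then
\begin{itemize}
\item[(i)] no component of $C$ is rational; in particular $C$ is nef, and an Enriques surface cannot contain nine disjoint nodal curves;
\item[(ii)] if all components of $C$ have geometric genus $1$, then the branches of $C$ at any point are smooth and have distinct tangents;
\item[(iii)] $M_1+\dots+M_8$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Y=X/\iota$, where $X$ is a K3 surface and $\iota$ is a free involution. The $M_i$ lift to sixteen disjoint nodal curves on $X$. Take $T$ as in Proposition \ref{prop:nik}, and let $\tilde T$ be its blow-up at the sixteen $2$-torsion points. The composite $\tilde T\to X\to Y$ is finite of degree $4$ and is branched exactly along the $M_i$, whose preimage is the union of the exceptional curves. So the preimage $\hat C$ of $C$ may be viewed as a curve in $T$, and $\hat C\to C$ is a finite \'etale cover.

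(i) A rational component of $C$ would lift to a rational curve in $T$, and there is none.

(ii) The components of $\hat C$ also have geometric genus $1$, so they are translates of elliptic subgroups of $T$. Such a translate is smooth, and is determined by one of its points and the tangent line there. Hence the assertion holds for $\hat C$, and therefore for $C$.

(iii) Since $\Pic(X)$ has no torsion, the double cover $\tilde T\to X$ is determined by its branch curve. Hence $\iota$ lifts to an automorphism $\tau$ of $\tilde T$. It satisfies $\tau^2=\pm1$, and it has no fixed point because $\iota$ has none. On $T$ it induces a map $z\mapsto\lambda(z)+c$, where $\lambda$ is a group automorphism. If $\tau^2=-1$, then $(\lambda-1)(\lambda+1)=-2$, so $\lambda-1$ is surjective and this map fixes a point of $T$. The fibre of $\tilde T$ over that point is a point or $\mathbb P^1$, so it contains a fixed point of $\tau$, a contradiction. Thus $\tau$ is a free involution, and $\tilde T/\tau\to Y$ is a smooth double cover with branch divisor $M_1+\dots+M_8$.
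\end{proof}

\begin{theorem}\label{thm:k}
The following hold.
\begin{itemize}
\item[(i)] $k=9$, $K_W^2=-2$, $K_WB_0=6$ and $B_0^2=-2$.
\item[(ii)] The map $\varphi$ is obtained by blowing up a point $p\in W'$ and then a point $p_1$ of the exceptional curve. After renumbering, its exceptional locus is $N_9\cup E$, where $E$ is the $(-1)$-curve over $p_1$. This locus is disjoint from $N_1,\dots,N_8$, and $K_W\sim N_9+2E$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi$ consist of $n$ blow-ups, and let $\mathcal E_1,\dots,\mathcal E_n$ be the total transforms on $W$ of their exceptional curves. Then $\mathcal E_a\mathcal E_b=-\delta_{ab}$ and $K_W\sim\sum\mathcal E_a$. In particular $N_i\cdot\sum\mathcal E_a=0$ for every $i$.

If $N_i$ is not contracted by $\varphi$, it is therefore disjoint from the exceptional locus. Such curves map to disjoint nodal curves on $W'$, so there are at most eight of them by Lemma \ref{lem:eight}(i). If $N_i$ is contracted, then $N_i=\sum c_a\mathcal E_a$ with integers $c_a$ such that $\sum c_a^2=2$ and $\sum c_a=0$; that is, $N_i=\mathcal E_a-\mathcal E_b$. Two such differences are orthogonal only if they have no index in common, so at most $n/2$ of the $N_i$ are contracted.

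Noether's formula gives $b_2(S)=3$. As $\tilde\pi^*$ is injective on rational cohomology, $10+n=b_2(W)\le b_2(V)=3+k$. Altogether
\begin{equation}\label{eq:count}
7+n\le k\le 8+n/2,
\end{equation}
whence $n\le2$ and $k\le9$.

By \eqref{eq:cover} we have $L(K_W+L)=-2$ and $7-k=K_V^2=2(K_W+L)^2$, so
\[
k=11-2K_W(K_W+L).
\]
Thus $k$ is odd. Also $K_W\not\sim0$ because $k\ne11$, so $n\ge1$. Now \eqref{eq:count} forces $k=9$ and $n=2$. We get in turn $K_W^2=-2$, $K_WL=3$ and $L^2=-5$. Hence $K_WB_0=2K_WL=6$ and $B_0^2=4L^2+18=-2$, which proves (i).

The upper bound in \eqref{eq:count} is attained, so exactly one $N_i$, say $N_9$, is contracted. Two blow-ups produce an exceptional nodal curve only if the second centre lies on the first exceptional curve. Then $\mathcal E_1=N_9+E$ and $\mathcal E_2=E$, which proves (ii).
\end{proof}

\section{Classification of the branch divisor}

Since $R\cong B_0$, the following statement, which is Theorem 4.1 of \cite{LS}, contains the Theorem of the Introduction.

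\begin{theorem}\label{thm:main}
We have $k=9$, $K_W^2=-2$, and
\[
B_0=\substack{\Gamma_0\\(3,-2)}\qquad\text{or}\qquad
B_0=\substack{\Gamma_0\\(3,0)}+\substack{\Gamma_1\\(1,-2)}.
\]
Moreover, $\Pic(S)$ contains an element of order $2$.
\end{theorem}

The curve $E$ meets $N_9$, so it is not contained in $B_0$. Hence $\varphi$ contracts no component of $B_0$. For a curve $C\subset B_0$, put
\[
C'=\varphi(C),\qquad m(C)=CE\ge0.
\]
Since $CN_9=0$, the divisor $C+m(C)(N_9+2E)$ is orthogonal to $N_9$ and $E$, and so it equals $\varphi^*C'$. Therefore
\begin{equation}\label{eq:int}
K_WC=2m(C),\qquad C_1'C_2'=C_1C_2+2m(C_1)m(C_2).
\end{equation}
Let $\Gamma_i$ be the irreducible components of $B_0$. They are smooth and disjoint, so Theorem \ref{thm:k}(i), \eqref{eq:int} and adjunction give
\begin{equation}\label{eq:sums}
\sum_i m(\Gamma_i)=3,\qquad \sum_i\bigl(g(\Gamma_i)-1\bigr)=2,\qquad (B_0')^2=16.
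\end{equation}

The curve $B_0'$ is disjoint from the eight disjoint nodal curves $M_i=\varphi(N_i)$, $i\le8$. So Lemma \ref{lem:eight} applies to every $C'$. By part (i), every $C'$ is nef and $g(\Gamma_i)\ge1$ for all $i$. By part (iii) and the relation $2\varphi_*L\equiv B_0'+M_1+\dots+M_8$, the divisor $B_0'$ is even.

\begin{lemma}\label{lem:m}
Every component $\Gamma$ of $B_0$ has $m(\Gamma)\ge1$.
\end{lemma}

\begin{proof}
If $m(\Gamma)=0$, then $Z=B_0-\Gamma$ is nonzero and $\Gamma'Z'=0$. Since $(B_0')^2>0$, one of the curves $\Gamma'$, $Z'$ has positive square. By the Hodge index theorem the other has negative square, although it is nef.
\end{proof}

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a component of $B_0$ with $m(\Gamma)=1$, and let $Z=B_0-\Gamma$. Then
\begin{itemize}
\item[(i)] some component of $Z$ has genus at least $2$;
\item[(ii)] $g(\Gamma)=1$.
\end{itemize}
\end{lemma}

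\begin{proof}
(i) Otherwise all components of $Z'$ have geometric genus $1$. By Lemma \ref{lem:eight}(ii), the strict transform of $Z'$ under the blow-up of $p$ is then smooth over $p$. But its multiplicity at $p_1$ is $ZE=2$.

(ii) By (i) and \eqref{eq:sums} we have $g(\Gamma)\le2$. Suppose that $g(\Gamma)=2$. Then $\Gamma^2=0$ by adjunction, so $Z^2=-2$, and \eqref{eq:int} gives
\[
(\Gamma')^2=2,\qquad \Gamma'Z'=4,\qquad (Z')^2=6.
\]
Since $\Gamma'+Z'$ is even, there is a divisor $P$ on $W'$ with
\[
Z'\equiv\Gamma'+2P,\qquad P^2=0,\qquad \Gamma'P=1.
\]
As $\Gamma'$ is nef, $h^0(K_{W'}-P)=0$, so by Riemann--Roch we may take $P$ effective. If $\Theta$ is a component of $P$, then $\Gamma'\Theta\le\Gamma'P=1$. Hence $2P\Theta=Z'\Theta-\Gamma'\Theta\ge-1$, and so $P\Theta\ge0$. Thus $P$ is nef, and it is primitive because $\Gamma'P=1$. Let $2F_1$ and $2F_2$ be the multiple fibres of $|2P|$ given by Proposition \ref{prop:pencil}.

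Since $\Gamma'F_j=1$, the irreducible curve $\Gamma'$ is not contained in a fibre, and it meets $F_j$ transversally at one smooth point $x_j$ of $F_j$. The class $2P$ of a fibre restricts trivially to $F_j$, so
\[
\mathcal O_{F_j}(Z')\cong\mathcal O_{F_j}(\Gamma')=\mathcal O_{F_j}(x_j).
\]
By Riemann--Roch and duality on $F_j$,
\[
h^0(\mathcal O_{F_j}(x_j))=1+h^0(\mathcal O_{F_j}(-x_j))=1.
\]
So every section of $\mathcal O_{F_j}(Z')$ vanishes at $x_j$. Applying this to the restriction of the section defining $Z'$, we get $x_j\in Z'$. Hence $\Gamma'$ and $Z'$ meet at the two distinct points $x_1$ and $x_2$. This is impossible: $\Gamma$ and $Z$ are disjoint, and $\varphi$ is an isomorphism over $W'\setminus\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The values of $k$ and $K_W^2$ are given by Theorem \ref{thm:k}. If $B_0$ is irreducible, it has genus $3$ by \eqref{eq:sums}, and $B_0^2=-2$.

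Let $B_0$ be reducible. The numbers $m(\Gamma_i)$ are positive by Lemma \ref{lem:m} and their sum is $3$, so we may assume $m(\Gamma_1)=1$. By Lemma \ref{lem:key}, $\Gamma_1$ is elliptic and another component $\Gamma_0$ has genus at least $2$. Part (ii) of the same lemma shows that $m(\Gamma_0)\neq1$. Hence $m(\Gamma_0)=2$, there is no further component, and $g(\Gamma_0)=3$ by \eqref{eq:sums}. The adjunction formula $\Gamma_i^2=2g(\Gamma_i)-2-2m(\Gamma_i)$ gives $\Gamma_0^2=0$ and $\Gamma_1^2=-2$.

Finally, let $\xi=(\varphi\circ\tilde\pi)^*K_{W'}$, so that $2\xi\equiv0$. The class $K_V-\xi$ is represented by the ramification divisor of $\varphi\circ\tilde\pi$, which is effective. Since $p_g(V)=0$, it follows that $\xi\not\equiv0$. So $\Pic(V)\cong\Pic(S)\oplus\mathbb Z^9$ contains an element of order $2$, and hence so does $\Pic(S)$.
\end{proof}

\section{Examples}

Both cases of Theorem \ref{thm:main} occur. The reducible branch divisor belongs to one of the involutions of an Inoue surface; see \cite[Section 5]{LS}, where the identification of the quotient is credited to Rito and Chen. The irreducible one belongs to an involution of the surfaces constructed by Chen \cite{Chen}.

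We end with an example showing that the evenness of $B_0'$ is needed in Lemma \ref{lem:key}(ii). Let $D_1,D_2$ be elliptic curves with points $a\in D_1$, $b\in D_2$ of order $2$. Let $G\cong\mathbb Z_2^2$ act on $D_1\times D_2$ with generators
\[
(x,y)\mapsto(-x,y+b),\qquad (x,y)\mapsto(x+a,-y).
\]
The quotient is an Enriques surface with eight nodes, which are the images of the points with $2x=a$ and $2y=b$ \cite[Section 3]{MP}. Let $u\colon D_1\to\mathbb P^1$ and $v\colon D_2\to\mathbb P^1$ be the quotients by $x\mapsto a-x$ and $y\mapsto b-y$, with coordinates chosen so that $u$ and $v$ are odd functions. Their branch values differ from $0$ and $\infty$, and both generators of $G$ send $(u,v)$ to $(-u,-v)$.

Choose a branch value $u_0$ of $u$ and a general $v_0\in\mathbb C$. In $\mathbb P^1\times\mathbb P^1$, any two of the curves
\[
uv=u_0v_0,\qquad v_0u=u_0v,\qquad v^2=v_0^2
\]
meet exactly at $\pm(u_0,v_0)$. At these points they are transversal to each other and to the branch lines $u=\pm u_0$. Their preimages in $D_1\times D_2$ are smooth and $G$-invariant, and $G$ acts freely on them. The first two preimages are ample of square $8$, hence connected of genus $5$. The third consists of four elliptic curves permuted transitively by $G$. The four points over $\pm(u_0,v_0)$ form one orbit.

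On the Enriques surface we thus obtain smooth curves of genera $2,2,1$ which avoid the nodes and meet at a single point, with pairwise intersection multiplicity $2$. Resolve the nodes, and blow up this point and then the common tangent direction. The resulting surface has $K^2=-2$ and contains nine disjoint nodal curves. Disjoint from them lies a smooth curve
\[
\substack{\Gamma_0\\(2,0)}+\substack{\Gamma_1\\(2,0)}+\substack{\Gamma_2\\(1,-2)}.
\]
By the proof of Lemma \ref{lem:key}(ii), its sum with the nine nodal curves is not even, so it is not the branch divisor of a double cover.

This is the configuration of case e) in Section 4 of the arXiv version of \cite{LS}. The argument given there does not appear to use the evenness of the branch divisor, so the example indicates that it needs a supplement. Lemma \ref{lem:key} provides one.

\end{document}
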